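\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title{Monadic limit laws for random planar maps: gluing, minimax and the role of the root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\maketitle

\begin{abstract}
Bender, Compton and Richmond (1999) proved a zero-one law in first-order logic for seven classes of random maps. We determine what this law becomes on the sphere in monadic second-order logic. For each of these classes, and for labelled 3-connected planar graphs, the probability of any sentence approaches a periodic sequence of rational numbers exponentially fast. The limits are values of zero-sum games, and for maps every periodic sequence of rationals in $[0,1]$ occurs. We also show that the law breaks down once sentences may refer to the root. On rooted planar maps, rooted triangulations, and connected planar graphs with one marked vertex, the probability of some sentence converges along no arithmetic progression, and not even in Ces\`aro mean.
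\end{abstract}

\section{Introduction}

A logical limit law describes at once the asymptotic probabilities of all the properties that can be written in a given language. For random maps, such a law was found by Bender, Compton and Richmond \cite{BCR99}. On a fixed surface, the probability of a first-order sentence tends to $0$ or $1$ in each of seven classes: all maps, smooth maps, 2-connected maps, 3-connected maps, and triangular maps that are arbitrary, 2-connected or 3-connected. However, first-order logic only sees local structure. Properties such as being 3-colourable, being Hamiltonian or having a perfect matching belong to monadic second-order logic (MSO), where one may also quantify over sets.

For graphs without an embedding, much is known about MSO. A zero-one law holds for random trees \cite{McC02} and for random connected planar graphs, by work of Heinig, M\"uller, Noy and Taraz \cite{HMNT18} (see also \cite{DK19}). Atserias, Kreutzer and Noy \cite{AKN18} showed that even convergence fails on every surface other than the sphere. These results leave open the case of planar maps and the closely related case of 3-connected planar graphs, for which, to our knowledge, no limit law in MSO was known. Here the parity of the size is definable, so the most one can hope for is convergence along residue classes. Even this is in doubt, since a random planar map has large grid minors, on which MSO can simulate Turing machines.

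We prove that this best possible law does hold. Let $M_n$ be a uniform rooted planar map with $n$ edges from one of the seven classes, with its root forgotten, or a uniform labelled 3-connected planar graph with $n$ vertices. For every MSO sentence $\varphi$, there are an integer $m\ge1$, rational numbers $v_0,\dots,v_{m-1}$ and $c>0$ such that
\[
\PP(M_n\models\varphi)=v_{n\bmod m}+O(e^{-cn}).
\]
For maps, every periodic sequence of rationals in $[0,1]$ is obtained in this way. Rooting is usually a harmless convention, but here it is essential that $\varphi$ cannot refer to the root. If it can, then its probability may stay close to $1$ and close to $0$ alternately, on exponentially long ranges of $n$. The same happens to connected planar graphs when one vertex is marked. The situation in MSO is thus the following.

\begin{center}
\begin{tabular}{lll}
connected planar graphs & zero-one law & \cite{HMNT18}\\
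graphs on other surfaces & no convergence & \cite{AKN18}\\
planar maps, 3-connected planar graphs & periodic rational limits & Theorem~\ref{thm:main}\\
planar maps or planar graphs with a root & no periodic limits & Theorem~\ref{thm:root}
\end{tabular}
\end{center}

The positive result comes from a game. Two players each choose a planar map with a triangular boundary, the two maps are glued into a sphere, and the first player wins if the result satisfies $\varphi$. This game is essentially finite, so it has a rational value $v$. On the sphere, the inside and the outside of a triangle are objects of the same kind. We can therefore plant the optimal random strategies of \emph{both} players side by side in one small disc. Whatever surrounds this disc, $\varphi$ then holds with probability both at least $v$ and at most $v$. It remains to keep track of sizes and to find such a disc in a random map.

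The zero-one laws of \cite{McC02,HMNT18} rest on a fixed pendant subgraph whose presence decides the sentence. No such pattern exists for maps, and our random disc takes its place. Periodic limits in MSO are known for structures that can be read by automata, such as words \cite{Lyn93} and small permutation classes \cite{MR26}. Our proof that small discs are plentiful adapts the pattern argument of Bender, Gao and Richmond \cite{BGR92}. Obtaining non-convergence from a definable, slowly growing quantity goes back to \cite{KS85,SS88}, and doing so with grid minors is the approach of \cite{AKN18}. What is new in our negative result is a way to single out large grids in a planar graph from one vertex.

Section~\ref{sec:prelim} introduces the logic and the gluing operations, and Section~\ref{sec:game} studies the game. The limit law and its converse are proved in Section~\ref{sec:law}. Section~\ref{sec:root} treats rooted objects, and also records the analogue for maps of the result of \cite{AKN18}.

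\section{Maps, logic and gluing}\label{sec:prelim}

\subsection{Maps as logical structures}

A \emph{map} is a connected graph with at least one edge, loops and multiple edges allowed, cellularly embedded in a closed surface. \emph{Planar maps} are maps on the sphere, taken up to orientation-preserving homeomorphism. A \emph{dart} is an oriented edge, and a planar map is \emph{rooted} if a dart is distinguished.

Each edge carries four \emph{flags}, one for each choice of an end and a side. Three involutions act on flags: $\tau_0$ changes the end, $\tau_2$ changes the side, and $\tau_1$ exchanges the two flags of a corner. We regard a map as the set of its flags with these three relations. MSO formulas quantify over flags and sets of flags. Vertices, edges, faces and corners are orbits of subgroups generated by some of the $\tau_i$. We can thus quantify over sets of vertices and of edges of the map, of its dual, and of its \emph{medial graph}, which has one vertex for each edge and one edge for each corner. The root is not part of the language before Section~\ref{sec:root}.

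\emph{Counting MSO} (CMSO) has additional predicates ``$|X|\equiv a \pmod q$'' for fixed $a$ and $q$. On maps it has the same power as MSO, by an argument of Courcelle \cite{Cou96}. One guesses a rooted spanning tree of the graph formed by the flags and the $\tau_i$, and orders the children of each flag by the index $i$. The prefix order of this tree is a definable linear order, along which one can count modulo $q$.

\subsection{Admissible classes}

The \emph{size} $|M|$ of a map is its number of edges. For a class of simple maps, we also allow the size to be the number of vertices; the proofs below cover both conventions. In both, a planar map of size $n$ has between $n-1$ and $3n$ edges.

A \emph{triangle} is a cycle on three distinct vertices, and a \emph{facial triangle} is a face bounded by a triangle. A \emph{piece} is a rooted planar map whose \emph{outer face}, the one on the left of the root, is a facial triangle. Its \emph{weight} is $w(A)=|A|-3$. The bare triangle is a piece of weight $0$, denoted by $\Delta$.

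Given a facial triangle of a map and a dart having this face on its right, we \emph{fill} the face with a piece $A$ by gluing the inner faces of $A$ into it, matching the root of $A$ with the dart. For two pieces, $A\oplus B$ is the unrooted map obtained by filling the outer face of $B$ with $A$, using the reverse of the root of $B$. We have
\[
A\oplus B=B\oplus A,\qquad |A\oplus B|=w(A)+w(B)+3 .
\]
Filling a facial triangle of any map $H$ with $A$ gives $A\oplus H$, where $H$ is seen as a piece with that triangle as outer face.

We need one more operation. Let $c_1,c_2,c_3$ be three consecutive corners of a face. If the face has degree $1$ or $2$, we instead list its corners and repeat the last one. An \emph{insertion} draws a new facial triangle $x_1x_2x_3$ in the face, and joins $c_i$ to $x_i$ and $x_{i+1}$ (indices modulo $3$) without crossings. It increases the size by $\omega$, where $\omega=9$ if we count edges and $\omega=3$ if we count vertices.

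A non-empty class $\cC$ of planar maps is \emph{admissible} if
\begin{itemize}
\item[(A1)] for all pieces $A$ and $B$, we have $A\oplus B\in\cC$ if and only if $A\in\cC$ and $B\in\cC$;
\item[(A2)] $\cC$ is closed under insertions.
\end{itemize}
Such a class contains a piece $A$ by (A2), and hence contains $\Delta$, since $A\oplus\Delta$ is the map $A$.

A map is \emph{smooth} if it has no vertex of degree $1$, and \emph{triangular} if all its faces have degree $3$. It is \emph{2-connected} (or non-separable) if it has at least two edges, no loop and no cut vertex. It is \emph{3-connected} if it is simple, has at least three vertices, and stays connected when at most two vertices are deleted.

\begin{prop}\label{prop:classes}
The classes of all, smooth, 2-connected, 3-connected and triangular planar maps are admissible, and so are their intersections.
\end{prop}
\begin{proof}
All these classes contain $\Delta$, so it suffices to treat them separately.
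\begin{itemize}
\item \textbf{All, smooth or triangular maps}: both conditions are immediate.
\item \textbf{$k$-connected maps, condition (A1)}: the map $A\oplus B$ is loopless (or simple) if and only if both pieces are. Delete fewer than $k\le3$ vertices. A vertex of the common triangle survives, so if both pieces stay connected, so does $A\oplus B$. If one piece becomes disconnected, one of its components avoids the triangle, and $A\oplus B$ becomes disconnected too.
\item \textbf{$k$-connected maps, condition (A2)}: faces are bounded by cycles. For $k=2$, the $c_i$ lie on at least two vertices, each adjacent to two of the $x_j$, so no cut vertex is created. For $k=3$, they lie on three distinct vertices. The new map is then simple, and each $x_j$ is joined to these vertices by three paths that share only $x_j$. \qedhere
\end{itemize}
\end{proof}

Until the end of Section~\ref{sec:law}, we fix an admissible class $\cC$, and $n$ ranges over the sizes that occur in $\cC$. Let $M_n$ be the random map of size $n$ in $\cC$ that equals $M$ with probability proportional to $1/|\Aut M|$. If we count edges, this is the uniform rooted map with its root forgotten, because $M$ has $2n/|\Aut M|$ rootings. For 3-connected maps counted by vertices, it is the uniform labelled 3-connected planar graph with one of its two embeddings, by Whitney's theorem.

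\section{The gluing game}\label{sec:game}

We fix a CMSO sentence $\varphi$. For two pieces, let $u(A,B)=u(B,A)$ be $1$ if $A\oplus B\models\varphi$, and $0$ otherwise. We write $A\sim A'$ if $u(A,B)=u(A',B)$ for every piece $B$. Thus, replacing the piece that fills a facial triangle by an equivalent one never changes the truth of $\varphi$. The following standard fact is all the logic that the limit law requires.

\begin{lem}\label{lem:finite}
The relation $\sim$ has finitely many classes.
\end{lem}
\begin{proof}
Let $\hat A$ be the structure induced on the flags of the inner faces of $A$, where the six flags along the outer triangle are named by constants. The structure of $A\oplus B$ is the disjoint union of $\hat A$ and $\hat B$, with six pairs of constants added to $\tau_2$. So $\varphi$ translates into a sentence about this disjoint union. For given bounds on the quantifier rank and on the moduli, there are finitely many CMSO theories, and the theory of a disjoint union is determined by those of its two parts \cite{Cou90,Mak04}. Pieces $A$ whose structures $\hat A$ have the same theory are therefore equivalent.
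\end{proof}

An insertion in the inner face of $\Delta$ gives an octahedron. We denote by $Y(A,B)$ the piece obtained by filling its faces $x_1x_2x_3$ and $c_1x_1x_2$ with $A$ and $B$ respectively, using fixed darts. It has weight $w(A)+w(B)+\omega$, it lies in $\cC$ if $A$ and $B$ do, and its class under $\sim$ depends only on the classes of $A$ and $B$.

A triangle in a map is \emph{clean} if none of its edges has a parallel edge, and a piece is clean if its outer triangle is. The piece $Y(A,B)$ is always clean, since each filled face has at most one outer vertex. Let $\cQ_s$ be the finite set of clean pieces of weight $s$ in $\cC$.

We put $Z_0=\Delta$ and $Z_{i+1}=Y(Z_i,\Delta)$, so that $w(Z_i)=i\omega$. By Lemma~\ref{lem:finite}, we can fix $i_0\geq 0$ and $p\ge1$ with $Z_{i_0}\sim Z_{i_0+p}$. Then
\begin{equation}\label{eq:pump}
Z_{i_0+tp}\sim Z_{i_0}\qquad\text{for all }t\ge0 .
\end{equation}
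The period in our limit law will be $m=p\omega$.

\begin{prop}\label{prop:neutral}
Let $r$ be the residue modulo $m$ of the size of a map in $\cC$. There are a rational number $v_r$, an integer $s$ and a random element $R$ of $\cQ_s$ such that
\[
\PP(R\oplus C\models\varphi)=v_r
\]
for every piece $C\in\cC$ with $s+w(C)+3\equiv r\pmod m$.
\end{prop}
\begin{proof}
Let $\cP_x$ be the set of pieces in $\cC$ of weight congruent to $x$ modulo $m$. The set $\cP_0$ contains $\Delta$. The set $\cP_{r-3}$ is not empty either, since $m$ insertions create a facial triangle without changing the size modulo $m$.

By Lemma~\ref{lem:finite}, the matrix $u$ restricted to $\cP_0\times\cP_{r-3}$ has finitely many distinct rows and columns. The minimax theorem \cite{vN28} gives a number $v_r$ and finitely supported random pieces $A\in\cP_0$ and $B\in\cP_{r-3}$ such that
\begin{equation}\label{eq:minimax}
\EE\,u(A,H)\ge v_r\quad\text{for all }H\in\cP_{r-3},\qquad
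\EE\,u(H,B)\le v_r\quad\text{for all }H\in\cP_0 .
\end{equation}
The number $v_r$ is rational, being the optimum of a linear program with integer coefficients.

We take $A$ and $B$ independent, and put $R_0=Y(Y(A,B),Z_{i_0})$. The weight of $R_0$ takes finitely many values, all congruent modulo $m$. Let $s$ be the largest, and let $C$ be as in the statement. The map $R_0\oplus C$ always has size congruent to $r$.
\begin{itemize}
\item Conditionally on $B$, this map is $A\oplus H$ for a fixed piece $H\in\cC$. Comparing sizes gives $H\in\cP_{r-3}$. By \eqref{eq:minimax}, it satisfies $\varphi$ with probability at least $v_r$.
\item Conditionally on $A$, it is $B\oplus H'=H'\oplus B$ for a fixed piece $H'\in\cP_0$. By \eqref{eq:minimax}, it satisfies $\varphi$ with probability at most $v_r$.
\end{itemize}
Hence $\PP(R_0\oplus C\models\varphi)=v_r$.

Finally, let $R=Y(Y(A,B),Z_{i_0+tp})$ with $t=(s-w(R_0))/m$. This piece is clean and has weight exactly $s$. By \eqref{eq:pump}, we have $R\sim R_0$ for every outcome of $(A,B)$, so $R$ has the required property.
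\end{proof}

\section{Slots and the periodic limit law}\label{sec:law}

\subsection{Resampling small discs}

An \emph{$s$-slot} of a planar map is a closed disc, bounded by a clean triangle, whose content is a piece of weight $s$. We fix $s$ such that $\cQ_s\neq\emptyset$, and simply speak of slots.

\begin{lem}\label{lem:disjoint}
If $|M|>2s+6$, then the slots of $M$ have disjoint interiors. Replacing the content of one slot by an element of $\cQ_s$ does not change the set of slots.
\end{lem}
\begin{proof}
Two distinct clean triangles $T,T'$ share at most two vertices, and if they share two, they share the edge between them. So $T'\setminus T$ is connected and lies on one side of $T$. It follows that two distinct slots cover the sphere, are nested, or have disjoint interiors. The first case gives $|M|\le 2s+6$. In the second, the boundary of the larger disc has a vertex and an edge outside the smaller one, so the weights differ. Only the third case remains.

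Now refill a slot $D$. It remains a slot, since the new content is clean. For the same reason, no new edge joins two boundary vertices of $D$, so all other slots keep a clean boundary. Thus no slot is lost. The operation can be reversed, so none is created.
\end{proof}

The \emph{skeleton} of $M$ is obtained by erasing the interior of every slot and marking the resulting faces.

\begin{lem}\label{lem:iid}
Let $n>2s+6$. Conditionally on having skeleton $H$, the map $M_n$ is distributed as $H$ with its marked faces filled by independent uniform elements of $\cQ_s$.
\end{lem}
\begin{proof}
Fix a dart for each of the $t$ marked faces. By (A1) and Lemma~\ref{lem:disjoint}, the maps in $\cC$ with skeleton $H$ are exactly the fillings of $H$ by tuples in $\cQ_s^t$. The automorphism group of the marked map $H$ acts on $\cQ_s^t$ by permuting and re-rooting the entries. Isomorphisms of maps preserve slots, so two tuples give the same map $M$ if and only if they lie in the same orbit, and the stabiliser of such a tuple is $\Aut M$. Hence $M$ arises from $|\Aut H|/|\Aut M|$ tuples, a number proportional to its probability.
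\end{proof}

\subsection{Abundance of slots}

Let $a_n$ be the number of rooted maps of size $n$ in $\cC$, and let $\gamma=\limsup a_n^{1/n}$. We have $1\le\gamma<\infty$, since there are exponentially many rooted planar maps with a given number of edges \cite{Tut63}.

\begin{lem}\label{lem:growth}
We have $a_n^{1/n}\to\gamma$ along the sizes that occur in $\cC$.
\end{lem}
\begin{proof}
It suffices to fix $M\in\cC$ and consider $n\equiv|M|\pmod\omega$. Take $h\ge2$ with $a_h>0$. An insertion turns a map of size $h$ into a piece of weight $W=h+\omega-3$ whose outer face is the new triangle. The map is recovered by deleting the outer vertices, so $\cC$ contains at least $a_h/(6h)$ pieces of weight $W$.

For large $n$, let $\ell$ be the largest multiple of $\omega$ with $|M|+\ell(W+\omega)\le n$. Then $n-\ell W=|M|+t\omega$ for an integer $t$ with $\ell\le t\le \ell+W+\omega$. Perform $t$ insertions in $M$, each one after the first in the triangle created by the previous one. This gives a map $H$ of size $n-\ell W$ with at least $\ell$ facial triangles. Root $H$, and fill $\ell$ fixed facial triangles with arbitrary pieces of weight $W$ in $\cC$.

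The result has size $n$, and it determines the pieces once we know which of its edges belong to $H$. For large $n$ there are $O(n/h)$ such edges among at most $3n$. Therefore
\[
\liminf a_n^{1/n}\ge \Big(\frac{a_h}{6h}\Big)^{1/(W+\omega)}e^{-O((\log h)/h)} .
\]
We conclude by letting $h\to\infty$ along a sequence with $a_h^{1/h}\to\gamma$.
\end{proof}

\begin{prop}\label{prop:many}
There are $\eta,c>0$ such that $M_n$ has fewer than $\eta n$ slots with probability $O(e^{-cn})$.
\end{prop}
\begin{proof}
In each face of degree $d\ge3$ of a rooted map, fix $\lfloor d/3\rfloor\ge d/5$ disjoint triples of consecutive corners. In each face of degree $1$ or $2$, fix one triple as in the definition of an insertion. We call these triples \emph{sites}. A map of size $n\geq 2$ has at least $n/5$ sites, and insertions at distinct sites can be performed one after the other.

Fix $Q\in\cQ_s$, and let $e_0$ be the number of edges added by an insertion followed by filling the new triangle with $Q$. Let $0<\eta<1/5$ and $k=\lfloor\eta n\rfloor$. Let $b_n$ be the number of rooted maps of size $n$ in $\cC$ with fewer than $\eta n$ slots. Given such a map $M$ and a set $U$ of $k$ sites, we perform an insertion at each site of $U$ and fill the new triangle with $Q$. We obtain a rooted map $M_U\in\cC$ of size $n+k(s+\omega)$, in which the $k$ copies of $Q$ are slots.

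A slot of $M_U$ that contains no new edge is a slot of $M$. By Lemma~\ref{lem:disjoint}, each edge lies in at most two slots. So $M_U$ has at most $\eta n+2e_0k$ slots. Moreover, $M_U$ and the set of the $k$ new copies of $Q$ determine $(M,U)$: delete their vertices, and record the corners where they were attached. Hence
\[
b_n\binom{\lceil n/5\rceil}{k}\le a_{n+k(s+\omega)}\,2^{\eta n+2e_0k}.
\]
The binomial coefficient is at least $(5\eta)^{-k}$, which gives
\[
\limsup b_n^{1/n}\le\gamma\,\big(5\eta\,\gamma^{s+\omega}\,2^{2e_0+1}\big)^{\eta}.
\]
For small $\eta$ this is less than $\gamma$, so $b_n/a_n$ is exponentially small by Lemma~\ref{lem:growth}. Finally, a map with $e$ edges has $2e/|\Aut M|$ rootings, and $n-1\le e\le3n$. The law of $M_n$ and that of a uniform rooted map thus agree up to a bounded factor.
\end{proof}

\subsection{The limit law and its converse}

\begin{thm}\label{thm:main}
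Let $\cC$ be an admissible class and $\varphi$ a CMSO sentence. There are $m\ge1$, rational numbers $v_0,\dots,v_{m-1}$ and $c>0$ such that, along the sizes that occur in $\cC$,
\[
\PP(M_n\models\varphi)=v_{n\bmod m}+O(e^{-cn}).
\]
\end{thm}
\begin{proof}
Let $m$ be as in Section~\ref{sec:game}. Fix a residue $r$ that occurs, take $v_r$, $s$ and $R$ from Proposition~\ref{prop:neutral}, and let $n\equiv r\pmod m$ be large. Put $\delta=1/|\cQ_s|$. The uniform law on $\cQ_s$ dominates $\delta$ times the law of $R$. We can therefore sample it by tossing a coin that shows heads with probability $\delta$, then using the law of $R$ on heads and a suitable other law on tails.

Condition on the skeleton of $M_n$, with $t$ marked faces. By Lemma~\ref{lem:iid}, we may fill these faces independently by this procedure. Condition further on all the coins. If one of them shows heads, select the first such face and condition on the contents of all the others. The map is now $R\oplus C$, for a fixed piece $C\in\cC$ with $s+w(C)+3=n$. It satisfies $\varphi$ with probability exactly $v_r$. All coins show tails with probability $(1-\delta)^t$, so
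\[
\big|\PP(M_n\models\varphi)-v_r\big|\le\EE\,(1-\delta)^{t}\le(1-\delta)^{\eta n}+\PP(t<\eta n).
\]
We conclude by Proposition~\ref{prop:many}.
\end{proof}

\begin{coro}
The conclusion of Theorem~\ref{thm:main} holds for the seven classes of \cite{BCR99} on the sphere and for their duals, for planar quadrangulations and 4-regular maps, and for labelled 3-connected planar graphs with $n$ vertices.
\end{coro}
\begin{proof}
The seven classes and the 3-connected graphs are covered by Proposition~\ref{prop:classes}. Duality only exchanges $\tau_0$ and $\tau_2$. The medial construction is a bijection from rooted planar maps with $n$ edges to rooted 4-regular planar maps with $n$ vertices, whose duals are the quadrangulations. The flags of the medial map form two copies of the flags of the map, with involutions defined without quantifiers. A sentence about the medial map thus translates into a sentence about the map.
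\end{proof}

We now show that nothing more can be said about the limits.

\begin{thm}\label{thm:converse}
Let $\cC$ be an admissible class. For all $m\ge1$ and all rationals $v_0,\dots,v_{m-1}\in[0,1]$, there is an MSO sentence $\varphi$ with $\PP(M_n\models\varphi)-v_{n\bmod m}\to0$.
\end{thm}
\begin{proof}
Take $s=2\omega$. The set $\cQ_s$ contains $Z_2$, whose outer vertices have degree $4$, and $Y(\Delta,Z_1)$, which has an outer vertex of degree $6$. Let $X$ be the number of slots whose content is $Z_2$, up to re-rooting and reflection. By Lemma~\ref{lem:iid}, given a skeleton with $t$ marked faces, $X$ is binomial with $t$ trials and a fixed success probability $\pi\in(0,1)$.

Let $q$ be a common denominator of the $v_r$. For a $q$-th root of unity $\zeta\neq1$, the conditional expectation of $\zeta^X$ is $(1-\pi+\pi\zeta)^t$, and $|1-\pi+\pi\zeta|<1$. By Proposition~\ref{prop:many}, $X$ is asymptotically uniform modulo $q$.

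The set of flags inside the slots counted by $X$ is definable. It has $78X$ elements, since $Z_2$ has $13$ inner faces, all of degree $3$. So the condition $(X\bmod q)<q\,v_{|M|\bmod m}$ is a CMSO sentence with the required limits, and it can be rewritten in MSO.
\end{proof}

\section{Roots and oscillation}\label{sec:root}

Let $0\le\varepsilon<1/2$. A sentence \emph{oscillates with defect $\varepsilon$} on a sequence of random structures if there are $n_1<n_2<\cdots$ such that, for all $n\in[n_i,2^{n_i}]$, its probability is at least $1-\varepsilon-1/i$ when $i$ is even, and at most $\varepsilon+1/i$ when $i$ is odd. This probability then converges along no arithmetic progression, nor in Ces\`aro mean.

In this section, each structure comes with a connected graph $G$ on whose vertex sets and edge sets we can quantify. For simple planar graphs, quantifiers on edge sets can be eliminated \cite{Cou03}, so our result also holds in the language of \cite{HMNT18}. For a vertex set $B$, we denote by $\partial B$ the set of its neighbours outside $B$.

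\subsection{Comparing grids}

A \emph{grid} $\Gamma$ of \emph{order} $\ord\Gamma=k$ in $G$ is a family of disjoint, non-empty, connected vertex sets $V_{a,b}$, for $1\le a,b\le k$, with an edge between $V_{a,b}$ and $V_{a',b'}$ whenever $|a-a'|+|b-b'|=1$. It comes with a set $X(\Gamma)$ consisting of one vertex of each $V_{1,b}$. A \emph{cross} is the union of the sets in one row and one column. Crosses are connected, any two of them meet, and fewer than $k$ vertices cannot meet them all. So for $|S|<k$, exactly one component of $G-S$ contains a cross. We denote it by $\beta_\Gamma(S)$.

It is standard that grids can be encoded by a bounded number of vertex and edge sets, that valid codes are definable in MSO, and that MSO can describe the first $k$ configurations of a fixed Turing machine on a grid of order $k$ (see \cite[Chapter~5]{CE12}).

\begin{lem}\label{lem:clock}
For every computable $f:\mathbb{N}\to\mathbb{N}$, there is a non-decreasing function $F$ with $F(j)>\max(j,f(j))$ such that the condition $\ord\Gamma\ge F(|L|)$, for $L\subseteq X(\Gamma)$, is definable in MSO.
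\end{lem}
\begin{proof}
Take a machine that, on input $1^i$, writes more than $\max(i,f(i))$ symbols and halts. Let $F(j)$ be the largest number of configurations in its runs with $i\le j$. An initial segment of the first row has length at most $|L|$ if and only if it can be joined to positions of $L$ by disjoint paths of the $k\times k$ grid. We state that, for each such segment taken as input, the run fits in $\Gamma$.
\end{proof}

A \emph{cut} for two grids $\Gamma,\Gamma'$ is a vertex set $S$ such that no component of $G-S$ contains both a cross of $\Gamma$ and a cross of $\Gamma'$. Let $\kappa(\Gamma,\Gamma')$ be the minimum size of a cut. Both $X(\Gamma)$ and $X(\Gamma')$ are cuts, so $\kappa(\Gamma,\Gamma')$ is at most the order of either grid. Although MSO cannot compare cardinalities in general, it can recognise minimum cuts.

\begin{lem}\label{lem:menger}
A cut $S$ has minimum size if and only if, for every cut $S'$, there are $|S|$ disjoint paths from $S$ to $S'$.
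\end{lem}
\begin{proof}
The condition is clearly sufficient. Suppose that $S$ is minimum and that the paths do not exist. By Menger's theorem, a set $T$ with $|T|<|S|$ meets every path from $S$ to $S'$. Since $T$ is not a cut, some component of $G-T$ contains crosses of both grids. This component must meet both $S$ and $S'$, a contradiction.
\end{proof}

We now fix a function $F$ as in Lemma~\ref{lem:clock}, and an MSO formula that declares, for each $S$, at most one component of $G-S$ to be \emph{preferred}. Writing $j=\kappa(\Gamma,\Gamma')$, we put $\Gamma\prec\Gamma'$ if $\ord\Gamma'\ge F(j)$ and one of the following holds:
\begin{itemize}
\item $\ord\Gamma<F(j)$;
\item for every minimum cut $S$, the component $\beta_{\Gamma'}(S)$ is preferred.
\end{itemize}
A grid $\Gamma$ is \emph{final} if there is no $\Gamma'$ with $\Gamma\prec\Gamma'$.

\begin{prop}\label{prop:final}
Being a final grid is definable in MSO, and every connected graph has a final grid.
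\end{prop}
\begin{proof}
MSO can state that two sets are matched by disjoint paths: some subgraph contains both sets, and each of its components has exactly one vertex of each. By Lemma~\ref{lem:menger}, minimum cuts are therefore definable, and each of them is matched with a subset of $X(\Gamma)$ and with a subset of $X(\Gamma')$. Applying Lemma~\ref{lem:clock} to these subsets, we can compare both orders with $F(j)$. So $\prec$ is definable.

The set of grids is finite and not empty, so it remains to exclude a cycle $\Gamma_0\prec\Gamma_1\prec\dots\prec\Gamma_\ell=\Gamma_0$. We may assume that $j=\kappa(\Gamma_0,\Gamma_1)$ is the least value of $\kappa$ on consecutive grids. Let $S$ be a minimum cut for $\Gamma_0,\Gamma_1$. Every $\Gamma_i$ has a predecessor, so its order is at least $F(j)>j$, and $D_i=\beta_{\Gamma_i}(S)$ is defined.

Whenever $D_i\ne D_{i+1}$, the set $S$ is a cut for $\Gamma_i,\Gamma_{i+1}$, and it is minimum by the choice of $j$. Since $\ord\Gamma_i\ge F(j)$, the component $D_{i+1}$ is then preferred. Now $D_0\neq D_1$, so $D_1$ is the preferred component, and the sequence can never change again. This gives $D_0=D_\ell=D_1$, a contradiction.
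\end{proof}

A sequence of random structures is \emph{computable} if an algorithm lists, given $n$, the finitely many outcomes and their rational probabilities. All the sequences below are computable.

\begin{prop}\label{prop:criterion}
Consider a computable sequence of random structures, and let $\varepsilon\in[0,1/2)$ be rational. Suppose that for every $K$, with probability at least $1-\varepsilon-o(1)$, there is a grid $\Gamma^*$ of order $K$ with the following property.
\begin{itemize}
\item[$(*)$] For every grid $\Gamma$ with $F(\kappa(\Gamma,\Gamma^*))\le\ord\Gamma<K$ and every minimum cut $S$ for $\Gamma,\Gamma^*$, the component $\beta_{\Gamma^*}(S)$ is preferred.
\end{itemize}
Then some MSO sentence oscillates with defect $\varepsilon$.
\end{prop}
\begin{proof}
Fix $k$ and take $K=F(k)$. If $\ord\Gamma\le k$, then $F(\kappa(\Gamma,\Gamma^*))\le K$, and $(*)$ gives $\Gamma\prec\Gamma^*$. So, with probability at least $1-\varepsilon-o(1)$, all final grids have order greater than $k$.

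We build a Turing machine that runs forever, in phases $i=1,2,\dots$, and keeps the parity of $i$ in its control state. Phase $i$ has three steps.
\begin{enumerate}
\item Compute an upper bound $k_i$ on the time at which the phase began. This can be done from the length of tape used so far, since no configuration repeats.
\item Search for $n_i>n_{i-1}$ (with $n_0=4$) such that, for all $n\in[n_i,2^{n_i}]$, all final grids have order greater than $k_i$ with probability at least $1-\varepsilon-1/i$. This condition is decidable, and the search ends by the previous paragraph.
\item Wait for more steps than there are vertices in any graph $G$ that occurs for these $n$.
\end{enumerate}
Consider the sentence ``there is a final grid $\Gamma$ such that the machine is in an even phase at time $\ord\Gamma$''. For $n\in[n_i,2^{n_i}]$, with probability at least $1-\varepsilon-1/i$, the order of every final grid is a time in phase $i$. Since a final grid exists, the sentence then holds exactly when $i$ is even.
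\end{proof}

To find $\Gamma^*$, we use the grid theorem of Robertson and Seymour. A \emph{haven} of order $\theta$ assigns to each $S$ with $|S|<\theta$ a component $\beta(S)$ of $G-S$, in such a way that $\beta(S')\subseteq\beta(S)$ when $S\subseteq S'$.

\begin{thm}[\cite{RS91}, see {\cite[1.1]{MSW17}}]\label{thm:grid}
For every $K$, there is $\theta\ge K$ with the following property. For every haven $\beta$ of order $\theta$ in a graph, there is a grid $\Gamma^*$ of order $K$ such that $\beta_{\Gamma^*}(S)=\beta(S)$ whenever $|S|<K$.
\end{thm}

In these references, the theorem says that a tangle of large order admits a grid of order $K$ with no row on the small side of a separation of order less than $K$. To get the form above, apply it to the tangle of separations $(A,B)$ of order less than $\theta/3$ with $\beta(V(A\cap B))\subseteq V(B)$.

\subsection{Rooted planar maps and graphs}

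We consider three models, in which a constant of the language names the root. In each, we specify the graph $G$ and a \emph{root vertex} of $G$.
\begin{itemize}
\item[(a)] A uniform rooted planar map with $n$ edges. The graph $G$ is the medial graph, and its root vertex is the root edge of the map.
\item[(b)] A uniform rooted simple planar triangulation with $n$ vertices. The graph $G$ is the dual graph, and its root vertex is the face on the left of the root.
\item[(c)] A uniform connected planar graph $G$ on $\{1,\dots,n\}$, with root vertex $1$.
\end{itemize}
Let $V$ be the vertex set of $G$ and $\nu=|V|$, which is $n$, $2n-4$ or $n$ respectively. Given the unrooted object, the root vertex is uniform in $V$.

A \emph{$j$-lobe} is a connected set $B\subseteq V$ with $|\partial B|=j\ge1$, such that $G-\partial B$ has a component $D\ne B$ with $\partial D=\partial B$. In this case $V\setminus B$ is connected, since $D\cup\partial B$ is connected and all other components are attached to $\partial B$.

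\begin{lem}\label{lem:lobes}
There is an integer $\lambda$ such that, in each model and for all $j\ge 1$ and $0<a<\nu$, the expected number of $j$-lobes $B$ with $|V\setminus B|=a$ is at most
\[
\lambda^j\,j!\;\nu\,\min(a,\nu-a)^{-5/2}.
\]
\end{lem}
\begin{proof}
Put $b=\nu-a$. Since $\max(a,b)\ge\nu/2$, it suffices to prove a bound of the form $e^{O(j)}j!\,\nu^{7/2}(ab)^{-5/2}$.
\begin{itemize}
\item \textbf{Models (a) and (b)}: the graph $G$ is dual to a uniform rooted quadrangulation, or simple triangulation, with $\nu$ faces. Let $t_f$ be the number of such rooted maps with $f$ faces. By \cite{Tut62,Tut63}, when $t_f\ne0$, it lies between two positive constant multiples of $f^{-5/2}\mu^f$, for some constant $\mu$.

As $B$ and $V\setminus B$ are connected, the edges between them are dual to a cycle, of some length $\ell\le4j$. Choose a dart on this cycle and cut along the cycle. Close each side with a new vertex, joined to every second boundary vertex in model (a), and to every boundary vertex in model (b). This adds $\ell'=\ell/2$ or $\ell'=\ell$ faces to each side, and gives two rooted maps of the same kind. Together with $\ell$ and the position of the original root, for which there are at most $4\nu$ choices, they determine the rooted map and $B$. The expectation is thus at most
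\[
\sum_{\ell\le4j}4\nu\,\frac{t_{a+\ell'}\,t_{b+\ell'}}{t_\nu}\le e^{O(j)}\nu^{7/2}(ab)^{-5/2}.
\]
\item \textbf{Model (c)}: by \cite{GN09}, the number $g_k$ of labelled connected planar graphs on $k$ vertices lies between two positive constant multiples of $k^{-7/2}\mu^k k!$, for some constant $\mu$.

Let $S=\partial B$. Contracting $B$ gives a connected planar graph on $V\setminus B$ and one extra vertex, and this graph determines $S$. For a second graph, contract $D$, and delete the vertices outside $B\cup S\cup D$ and the edges inside $S$. We get a connected planar graph on $B\cup S$ and one extra vertex, whose neighbourhood is exactly $S$. By symmetry of the labels, there are at most $g_{b+j+1}/\binom{b+j}{j}$ such graphs. The two graphs determine $G$, so the expectation is at most
\[
\frac1{g_\nu}\binom{\nu}{a}\,g_{a+1}\,\frac{g_{b+j+1}}{\binom{b+j}{j}}
=j!\,\frac{\nu!}{g_\nu}\cdot\frac{g_{a+1}}{a!}\cdot\frac{g_{b+j+1}}{(b+j)!}
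\le e^{O(j)}j!\,\nu^{7/2}(ab)^{-5/2}. \qedhere
\]
\end{itemize}
\end{proof}

\begin{thm}\label{thm:root}
In each of the models (a), (b) and (c), and for every $\varepsilon\in(0,1/2)$, some MSO sentence oscillates with defect $\varepsilon$.
\end{thm}
\begin{proof}
We may assume that $\varepsilon$ is rational. We declare a component of $G-S$ preferred if it contains the root vertex. By Lemma~\ref{lem:clock}, we can choose $F$ with
\[
F(j)\ge\big(3\,(2\lambda)^j j!/\varepsilon\big)^2 .
\]
We fix $K$ and check the hypothesis of Proposition~\ref{prop:criterion}.

Let $\theta$ be given by Theorem~\ref{thm:grid}. We first claim that, with probability $1-o(1)$, deleting fewer than $\theta$ vertices always leaves a component with more than $\nu/2$ vertices. The maximum degree $d$ of $G$ is at most $4$ in models (a) and (b). In model (c), it is $O(\log n)$ with probability $1-o(1)$: this holds for random planar graphs \cite{MR08}, which are connected with probability bounded away from zero \cite{GN09}.

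Suppose that $S$ violates the claim. Then $G-S$ has at most $\theta d$ components, so the two largest each have at least $(\nu/2-\theta)/(\theta d)\ge\nu^{4/5}$ vertices. Take a minimal subset $S'$ of $S$ that separates them. The two components of $G-S'$ that contain them both have neighbourhood $S'$. We thus get a $j$-lobe $B$ with $j<\theta$ and $\min(|B|,\nu-|B|)\ge\nu^{4/5}$. By Lemma~\ref{lem:lobes}, the expected number of such lobes is $O(\nu^{-1/5})$, which proves the claim.

The components with more than $\nu/2$ vertices then form a haven of order $\theta$. Theorem~\ref{thm:grid} gives a grid $\Gamma^*$ of order $K$ with $|\beta_{\Gamma^*}(S)|>\nu/2$ for all $|S|<K$.

Let $\mathcal{E}$ be the event that, for every $j$, the root vertex belongs to every $j$-lobe $B$ with $F(j)\le|V\setminus B|<\nu/2$. Since the root vertex is uniform, Lemma~\ref{lem:lobes} gives
\[
1-\PP(\mathcal{E})\le\sum_{j\ge1}\sum_{a\ge F(j)}\frac a\nu\,\lambda^jj!\,\nu\,a^{-5/2}
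\le\sum_{j\ge1}3\lambda^jj!\,F(j)^{-1/2}\le\varepsilon .
\]

It remains to see that $(*)$ holds on $\mathcal{E}$. Let $\Gamma$ and $S$ be as in $(*)$, and put $j=|S|$, $D=\beta_\Gamma(S)$ and $B=\beta_{\Gamma^*}(S)$. These two components are distinct. Both $\partial D$ and $\partial B$ are cuts contained in $S$, so both equal $S$, and $B$ is a $j$-lobe. We have $|B|>\nu/2$, and $|V\setminus B|\ge|D|\ge\ord\Gamma\ge F(j)$. On $\mathcal{E}$, the root vertex therefore lies in $B$, so $B$ is preferred.
\end{proof}

\subsection{Maps on other surfaces}

On other surfaces no root is needed, because the topology itself selects a component. The next statement is the analogue for maps of the non-convergence theorem of \cite{AKN18}. We include it because it shows that Theorem~\ref{thm:main} is special to the sphere.

\begin{prop}
Let $\Sigma$ be a closed surface other than the sphere. Some MSO sentence that does not refer to the root oscillates with defect $0$ on uniform rooted maps on $\Sigma$ with $n$ edges.
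\end{prop}
\begin{proof}
Let $G$ be the underlying graph, and take any $F$ given by Lemma~\ref{lem:clock}. We declare a component of $G-S$ preferred if it is the only non-planar one. This is definable by Kuratowski's theorem.

The \emph{face-width} of an embedded graph is the least number of points in which it meets a non-contractible closed curve. For our random maps, it tends to infinity in probability \cite{BGR94}. Deleting a vertex lowers the face-width by at most one, and a graph embedded in $\Sigma$ with face-width at least $3$ has exactly one non-planar component (\cite{RV90}, see also \cite[Chapter~5]{MT01}). So for every $\theta$, with probability $1-o(1)$, the preferred components form a haven of order $\theta$. The grid given by Theorem~\ref{thm:grid} then satisfies $(*)$, and Proposition~\ref{prop:criterion} applies with $\varepsilon=0$.
\end{proof}

\end{document}
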